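\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\mA}{\mathscr A}
\newcommand{\z}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\nw}[1]{|#1|_{\mathcal W}}
\DeclareMathOperator{\res}{res}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Small actions for periodic dNLS]
{A quadratic equation for the quasimomentum and small actions for periodic dNLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Korotyaev's estimates for the Hamiltonian and the frequencies of the periodic defocusing NLS equation with small actions. The Cauchy integrals of the quasimomentum over the gaps satisfy a quadratic equation whose free term is the sequence of actions. The nonlinear remainder of the Hamiltonian is the sum of the squared actions plus a cubic form in the solution. The estimates then follow from the contraction principle, with smaller constants and on a larger set.
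\end{abstract}

\maketitle

\section{Introduction}

The defocusing nonlinear Schr\"odinger equation (dNLS) on $\T=\R/\Z$,
$$
i\psi_t=-\psi_{xx}+2|\psi|^2\psi,\qquad \psi(\cdot,0)=q=q_1+iq_2\in L^2(\T),
$$
has the integrals
$$
H_0=\|q\|^2=\int_0^1|q|^2dx,\qquad H=\int_0^1(|q'|^2+|q|^4)\,dx .
$$
The second of them, defined when $q'\in L^2(\T)$, is the Hamiltonian. There are global action-angle variables, and the actions $A=(A_n)_{n\in\Z}$ range over the cone $\ell^1_+$ of nonnegative summable sequences, see \cite{GK}. By \cite{K1},
\begin{equation}\label{H}
H_0=\sum_{n\in\Z}A_n,\qquad H=\sum_{n\in\Z}(2\pi n)^2A_n+2H_0^2-U(A),
\end{equation}
where $U\ge0$ is given for every $q\in L^2(\T)$ by formula \eqref{AU} below.\footnote{In \cite{K2} the integral $H$ is printed with a factor $\frac12$. We use the normalization in which \eqref{H} holds. Our $A_n$ and $U$ are those of \cite{K2}.}
Write $\pa_n=\pa/\pa A_n$ and $\pa=(\pa_n)_{n\in\Z}$, and let $\|\cdot\|_p$ be the norm of $\ell^p$. The frequencies are
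$$
\Omega_n=\pa_nH=(2\pi n)^2+4H_0-\pa_nU,
$$
so the only term in them which is not explicit is $\pa_nU$. For small actions it is described by the main result of Korotyaev's paper \cite[Theorem 1.2]{K2}.

\begin{theorem}[Korotyaev]\label{T1}
On the set $\mA=\{A\in\ell^1_+:\|A\|_1\le 1/64\}$ each derivative $\pa_nU$, $n\in\Z$, exists and is continuous, and
$$
\big|U(A)-\|A\|_2^2\big|\le4\pi\sqrt3\,\|A\|_2^3,\qquad
\|\pa U(A)-2A\|_2\le11\pi^2\|A\|_\infty\|A\|_2 .
$$
\end{theorem}

Our purpose is to give a simple proof. It yields the following stronger statement.

\begin{theorem}\label{T2}
The function $U$ extends from $\{A\in\ell^1_+:\|A\|_1\le1/4\}$ to an analytic function on the complex ball $\cB=\{A\in\ell^2(\Z,\C):\|A\|_2<3/8\}$. For all $A\in\cB$,
\begin{gather}
\Big|U(A)-\sum_{n\in\Z}A_n^2\Big|\le\frac{16}{27}\|A\|_3^3,\label{e1}\\
\|\pa U(A)-2A\|_2\le\frac83\|A\|_4^2.\label{e2}
\end{gather}
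\end{theorem}

\noindent{\bf Remarks.} 1) In \cite{K2} both $A$ and $U$ are treated as functions of the Marchenko--Ostrovski heights $h_n$. They are differentiated by means of a L\"owner type equation, the matrix $\pa A_n/\pa h_m^2$ is inverted, and the errors are controlled by earlier estimates on the shape of the quasimomentum in a gap. We need none of these steps, nor any regularity of the maps between $q$, $h$ and $A$. The only spectral input is the classical Lemma \ref{Lk}, for one potential at a time.

\noindent 2) The corresponding problem for KdV was studied by Korotyaev and Kuksin \cite{KoKu} and by Kappeler, Maspero, Molnar and Topalov \cite{KMMT}. The latter obtain analyticity in $\ell^2$ by extending the Birkhoff map to Fourier--Lebesgue spaces. For the NLS hierarchy this approach is developed by Molnar \cite{M} and by Kappeler and Molnar \cite{KM}, and we do not claim that analyticity near $0\in\ell^2$ is in itself new.

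\noindent 3) We start from two known facts about the quasimomentum $k$. The function $(k-\pi n)^2$ is analytic across the $n$-th gap (see, e.g., \cite[Sect.~3]{KM}), and $U$ is a sum of contour integrals of $(k-\pi n)^3$ (see \cite[Sect.~4]{K2}). We read the first fact as the loop equation of a multi-cut matrix model \cite{BG}, with the actions as filling fractions. This analogy is familiar in the physics of finite-gap solutions \cite{KMMZ}. Solving loop equations for small parameters in terms of moments is also a known method, see \cite{GM}. Our contribution is the resulting pair of identities \eqref{eq}, \eqref{UT} and their use for the estimates.

\medskip

Section 2 recalls the quasimomentum and locates the gaps. In Section 3 we derive the quadratic equation and solve it. Both theorems are proved in Section 4.

\section{Preliminaries}

The Zakharov--Shabat system with the potential $q$ is
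\begin{equation}\label{zs}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}y'+
\begin{pmatrix}q_1&q_2\\q_2&-q_1\end{pmatrix}y=zy,\qquad
y=\begin{pmatrix}y_1\\y_2\end{pmatrix},\quad z\in\C .
\end{equation}
Its monodromy matrix over $[0,1]$ has determinant $1$, and we denote its trace by $2\Delta(z)$. The spectrum on the line consists of bands $[z_{n-1}^+,z_n^-]$ separated by gaps $g_n=(z_n^-,z_n^+)$, $n\in\Z$, some of which may be empty. Let $\C_+=\{\Im z>0\}$. The next lemma lists the basic properties of the quasimomentum. It goes back to Marchenko and Ostrovski \cite{MO} for the Hill operator; for \eqref{zs} see \cite{Mi}, \cite{KK}, \cite{K1}.

\begin{lemma}\label{Lk}
For each $q\in L^2(\T)$ there is a function $k$, analytic in $\C\setminus\bigcup\overline g_n$, such that:

\noindent 1) $\cos k=\Delta$, $k(\bar z)=\overline{k(z)}$, and $\Im k>0$ in $\C_+$.

\noindent 2) $k$ extends continuously from $\C_+$ to $\R$. The function $v(t)=\Im k(t+i0)$ vanishes on the bands, and $k(t\pm i0)=\pi n\pm iv(t)$ for $t\in[z_n^-,z_n^+]$.

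\noindent 3) $k(z)=z-\dfrac{\|q\|^2+o(1)}{2z}$ as $z\to i\infty$.
\end{lemma}

By the Herglotz representation theorem, these properties give
\begin{equation}\label{rep}
k(z)=z-\frac1\pi\int_\R\frac{v(t)\,dt}{z-t},\qquad \frac2\pi\int_\R v(t)\,dt=\|q\|^2 .
\end{equation}
The actions and the functional $U$ are defined by
\begin{equation}\label{AU}
A_n=\frac2\pi\int_{g_n}v(t)\,dt,\qquad U=\frac8{3\pi}\int_\R v(t)^3dt .
\end{equation}
In particular, $\|A\|_1=\|q\|^2$. We locate the gaps by the usual argument with the Weyl solution.

\begin{lemma}\label{Lg}
If $\|q\|\le\frac12$, then $|t-\pi n|\le\frac12$ for all $t\in g_n$, $n\in\Z$.
\end{lemma}

\begin{proof}
Let $z\in\C_+$. Since $\cos k=\Delta$, there is a solution $y\ne0$ of \eqref{zs} with $y(x+1)=e^{ik(z)}y(x)$. It tends to $0$ as $x\to+\infty$. For $a=y_1+iy_2$ and $b=y_1-iy_2$ we have
$$
a'=iza-iqb,\qquad b'=-izb+i\bar qa,\qquad
(|a|^2-|b|^2)'=-2(|a|^2+|b|^2)\Im z<0 .
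$$
Thus $|a|^2-|b|^2$ decreases strictly to $0$, so $|b|<|a|$ everywhere, and
$$
e^{ik(z)}=\frac{a(1)}{a(0)}=\exp\Big(iz-i\int_0^1q\,\frac ba\,dx\Big).
$$
Hence $k(z)-z$ lies within distance $\frac12$ of $2\pi\Z$. This function is continuous in $\C_+$ and tends to $0$ as $z\to i\infty$, so $|k(z)-z|\le\frac12$ in $\C_+$. Let $z\to t\in g_n$ and take the real part.
\end{proof}

\section{The quasimomentum as a function of the actions}

Let $\cW$ be the Banach algebra of Laurent series $\varphi=\sum_{j\in\Z}c_j\z^j$ on the circle $|\z|=1$ with the norm $\nw{\varphi}=\sum|c_j|<\infty$. The maps
$$
P\varphi=\sum_{j<0}c_j\z^j,\qquad \res\varphi=c_{-1}=\frac1{2\pi i}\oint_{|\z|=1}\varphi\,d\z
$$
have norm $1$. Elements of $P\cW$ define analytic functions in $|\z|>1$. For a sequence $f=(f_n)_{n\in\Z}$ in $P\cW$, let $\|f\|_p$ be the $\ell^p$ norm of $(\nw{f_n})_{n\in\Z}$. Let $X$ be the Banach space of such sequences with $\|f\|_2<\infty$. For $f,g,h\in X$ put
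\begin{gather*}
R_nf(\z)=\sum_{m\ne n}f_m\big(\z+\pi(n-m)\big),\\
Q(f,h)_n=\frac1{4\z}P\big(f_n(h_n+2R_nh)\big),\qquad
T(f,g,h)=-\frac12\sum_{n\in\Z}\res\big((fg)_n\,R_nh\big),
\end{gather*}
where $fg$ is the termwise product of the sequences.

\begin{lemma}\label{LQ}
The series $R_nf$ converges in $\cW$, and $PR_nf=0$. Moreover,
\begin{gather}
\nw{Q(f,h)_n}\le\tfrac12\nw{f_n}\|h\|_2,\label{Q}\\
|T(f,g,h)|\le\tfrac14\|f\|_p\|g\|_r\|h\|_s\qquad
\text{if}\quad \tfrac1p+\tfrac1r+\tfrac1s=1,\quad p,r,s\ge2 .\label{T}
\end{gather}
In particular, the bilinear map $Q:X^2\to X$ and the trilinear form $T$ are bounded.
\end{lemma}

\begin{proof}
Put $d_l=\pi|l|$, so that $\sum_{l\ne0}d_l^{-2}=\frac13$. Let $d\ge3$ and $j\ge1$. The moduli of the Taylor coefficients of $(\z\pm d)^{-j}$ are the coefficients of $(d-\z)^{-j}$. Their sum is $(d-1)^{-j}\le\frac3{2d}$. Without the constant term their sum is
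$$
(d-1)^{-j}-d^{-j}=\int_{d-1}^d\frac{j\,dt}{t^{j+1}}\le\int_{d-1}^d\frac{dt}{t^2}\le\frac3{2d^2},
$$
because $j\le2^{j-1}$. Therefore
\begin{equation}\label{R}
\nw{R_nh}\le\frac32\sum_{l\ne0}\frac{\nw{h_{n+l}}}{d_l},\qquad
\nw{R_nh-R_nh(0)}\le\frac32\sum_{l\ne0}\frac{\nw{h_{n+l}}}{d_l^2}.
\end{equation}
The first bound and the Cauchy--Schwarz inequality show that the series converges, and its terms contain no negative powers of $\z$. They also give
$$
\nw{h_n+2R_nh}\le\big(1+9\cdot\tfrac13\big)^{1/2}\|h\|_2=2\|h\|_2,
$$
which proves \eqref{Q}.

The product $(fg)_n$ contains only the powers $\z^{-2},\z^{-3},\dots$, so the constant $R_nh(0)$ does not contribute to $T$. By the second bound in \eqref{R},
$$
|T(f,g,h)|\le\frac34\sum_{l\ne0}\frac1{d_l^2}\sum_{n\in\Z}\nw{(fg)_n}\nw{h_{n+l}} .
$$
H\"older's inequality in the inner sum gives \eqref{T}.
\end{proof}

The next lemma is the main step.

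\begin{lemma}\label{Lid}
Let $\|q\|\le\frac12$, and define $f=(f_n)_{n\in\Z}$ by
$$
f_n(\z)=\frac2\pi\int_{g_n}\frac{v(t)\,dt}{\z+\pi n-t}.
$$
Then $f\in X$, $\|f\|_2\le\frac12$, and, with $A/\z=(A_n/\z)_{n\in\Z}$,
\begin{gather}
f=A/\z+Q(f,f),\label{eq}\\
U=\sum_{n\in\Z}A_n^2+T(f,f,f).\label{UT}
\end{gather}
\end{lemma}

\begin{proof}
For $j\ge0$ the coefficient of $\z^{-j-1}$ in $f_n$ is $\frac2\pi\int_{g_n}(t-\pi n)^jv(t)\,dt$. It equals $A_n$ for $j=0$, and by Lemma \ref{Lg} its modulus is at most $2^{-j}A_n$. Hence $\nw{f_n}\le2A_n$ and $\|f\|_2\le2\|A\|_1\le\frac12$.

Fix $n$ and put $w(\z)=2\big(k(\pi n+\z)-\pi n\big)$. By \eqref{rep},
$$
w=\phi-f_n,\qquad\text{where}\quad\phi=2\z-R_nf .
$$
By Lemma \ref{Lg}, the function $\phi$ is analytic in the disc $|\z|<2$, and $w$ is analytic there off the cut $\overline g_n-\pi n\subset[-\frac12,\frac12]$. On the upper and lower sides of the cut $w=\pm2iv$. So $w^2$ is continuous across the cut, and hence analytic in the whole disc. Now apply $P$ to the identity
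$$
w^2=\phi^2-4\z f_n+f_n(f_n+2R_nf).
$$
Since $P(w^2)=P(\phi^2)=0$ and $P(\z f_n)=\z f_n-A_n$, we obtain \eqref{eq}.

Next, shrinking the unit circle to the cut gives
$$
\res w^3=\frac1{2\pi i}\int_{g_n}\big((-2iv)^3-(2iv)^3\big)dt=\frac8\pi\int_{g_n}v^3dt .
$$
On the other hand, $w=\phi-f_n$ implies
$$
2w^3=(3\phi w^2-\phi^3)+3\phi f_n^2-2f_n^3 .
$$
The term in brackets is analytic in the disc, and $f_n^3=O(\z^{-3})$ at infinity, so neither contributes to $\res$. Since $\res(\z f_n^2)=A_n^2$, we get
\begin{equation}\label{Un}
\frac8{3\pi}\int_{g_n}v^3dt=\frac12\res(\phi f_n^2)=A_n^2-\frac12\res(f_n^2R_nf).
\end{equation}
Summation over $n$ gives \eqref{UT}.
\end{proof}

We now regard \eqref{eq} as an equation for $f$, with complex data $A$.

\begin{lemma}\label{LF}
For each $A\in\cB$ equation \eqref{eq} has exactly one solution $f=F(A)$ in the ball $\|f\|_2\le\frac12$ of $X$. The map $F:\cB\to X$ is analytic, and
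\begin{equation}\label{F}
\nw{F_n(A)}\le\tfrac43|A_n|,\qquad\|dF(A)\|_{\ell^2\to X}\le2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Q}, $\|Q(f,h)\|_2\le\frac12\|f\|_2\|h\|_2$. So the map $f\mapsto A/\z+Q(f,f)$ sends the ball into itself, as $\frac38+\frac18=\frac12$. It is a contraction there, since
$$
\|Q(f,f)-Q(h,h)\|_2=\|Q(f-h,f)+Q(h,f-h)\|_2\le\tfrac12\|f-h\|_2 .
$$
This gives existence and uniqueness. The iterates starting from $0$ are continuous polynomials in $A$ and converge uniformly on $\cB$, so their limit $F$ is analytic. Finally, \eqref{eq}, \eqref{Q} and the last estimate yield
\begin{gather*}
\nw{F_n(A)}\le|A_n|+\tfrac14\nw{F_n(A)},\\
\|F(A)-F(A')\|_2\le\|A-A'\|_2+\tfrac12\|F(A)-F(A')\|_2
\end{gather*}
for $A,A'\in\cB$, and \eqref{F} follows.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $F=F(A)$. The function $W(A)=T(F,F,F)$ is analytic on $\cB$. Let $A\in\ell^1_+$ with $\|A\|_1\le\frac14$, and let $q$ be any potential with the actions $A$. Then $A\in\cB$ and $\|q\|\le\frac12$. By uniqueness in Lemma \ref{LF}, the sequence $f$ of Lemma \ref{Lid} equals $F(A)$. Hence
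$$
U(A)=\sum_{n\in\Z}A_n^2+W(A),
$$
and the right side is the required extension.

Now let $A\in\cB$. By \eqref{T} and \eqref{F},
$$
|W(A)|\le\tfrac14\|F\|_3^3\le\tfrac{16}{27}\|A\|_3^3,
$$
which is \eqref{e1}. For $B\in\ell^2$ put $G=dF(A)B$. Then
$$
dW(A)B=T(G,F,F)+T(F,G,F)+T(F,F,G).
$$
Apply \eqref{T} with the exponent $2$ for $G$ and $4$ for each $F$, and then use \eqref{F}:
$$
|dW(A)B|\le\tfrac34\|F\|_4^2\|G\|_2\le\tfrac83\|A\|_4^2\|B\|_2 .
$$
Taking the supremum over $\|B\|_2=1$ gives \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2}, on a neighbourhood of $\mA$ in $\ell^1_+$ the function $U$ coincides with a function analytic on $\cB$. So each $\pa_nU$ exists on $\mA$ (as a right derivative where $A_n=0$). It is continuous in the $\ell^2$ norm, and hence in the $\ell^1$ norm. The two estimates follow from \eqref{e1} and \eqref{e2}, because $\|A\|_3\le\|A\|_2$ and $\|A\|_4^2\le\|A\|_\infty\|A\|_2$.
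\end{proof}

\noindent{\bf Remark.} Iterating \eqref{eq} produces the Taylor series of $U$. For example, substituting $F=A/\z+O(\|A\|_2^2)$ into \eqref{UT} gives
$$
U(A)=\sum_{n}A_n^2+\frac1{2\pi^2}\sum_n\sum_{m\ne n}\frac{A_n^2A_m}{(n-m)^2}+O(\|A\|_2^4).
$$

\end{document}
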